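\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Ritz values on short scales]{The density of Ritz values on short scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ko}{\mathrm{K}}

\begin{document}

\begin{abstract}
We show that the constrained equilibrium law of Rakhmanov and Kuijlaars describes the Ritz values of the Lanczos method down to almost microscopic scales. For a single $N\times N$ matrix with polynomially separated eigenvalues, and a starting vector whose spectral components are at least polynomially small, the spectrum determines the number of Ritz values in every interval up to an error $O(\log^2N)$. This order is optimal. For a Gaussian starting vector we also prove a local law with Gaussian tails and absolute constants, valid for every Hermitian matrix and every number of steps.
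\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be an $N\times N$ Hermitian matrix, $\Lambda$ the set of its distinct eigenvalues, and $n=|\Lambda|$. Let $b$ be a vector whose projection on the eigenspace of each $\lambda\in\Lambda$ has squared norm $w_\lambda>0$. After $k\le n$ steps in exact arithmetic, the Lanczos method returns a tridiagonal matrix $T_k$, the compression of $A$ to the Krylov space
\[\mathcal K_k=\operatorname{span}\{b,Ab,\ldots,A^{k-1}b\}.\]
The eigenvalues $\theta_1<\dots<\theta_k$ of $T_k$ are the \emph{Ritz values}. We write $\nu_k=\sum_j\delta_{\theta_j}$. Measures will not be normalized, and we compare them in the Kolmogorov distance
\[\|\nu-\tilde\nu\|_\Ko=\sup_x\big|\nu((-\infty,x])-\tilde\nu((-\infty,x])\big|.\]

The location of the Ritz values is governed by an extremal problem of E.A. Rakhmanov \cite{rakhmanov}. Let $\sigma$ be a finite measure on $[-1,1]$ with continuous logarithmic potential, which we think of as the distribution of the eigenvalues. For $0<k<\sigma(\mathbb R)$, there is a unique measure $\sigma_k$ minimizing
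\[\iint\log\frac1{|x-t|}\,\tau(\mathrm dx)\,\tau(\mathrm dt)\qquad\text{subject to}\quad 0\le\tau\le\sigma,\quad\tau(\mathbb R)=k.\]
Set $\Sigma_k=\supp(\sigma-\sigma_k)$. By \cite{rakhmanov}, \cite{dragnevsaff} and the maximum principle, $\sigma_k$ is characterized by the existence of a constant $c_k$ such that the function
\[\Phi_k(x)=\int\log|x-t|\,\sigma_k(\mathrm dt)-c_k\]
satisfies
\begin{equation}\label{eq: EL}
\Phi_k\ge0\ \text{ on }\mathbb R,\qquad \Phi_k=0\ \text{ on }\Sigma_k.
\end{equation}

A.B.J. Kuijlaars \cite{kuijlaars} used this problem to answer the question of which eigenvalues the Lanczos method finds. He considered a sequence of matrices with a limiting eigenvalue distribution, with $k/N\to t\in(0,1)$, and excluded exponentially small gaps and weights. In this setting
\[\|\nu_k-\sigma_k\|_\Ko=o(N),\]
and the eigenvalues at which $\Phi_k$ is of order $N$ are approximated exponentially well. See \cite{kuijlaarsreview} for a survey. The theory is macroscopic. It provides no rate, and it says nothing about intervals containing $o(N)$ eigenvalues or about any single matrix.

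Here we prove the corresponding local law. The starting vector enters only through the ratio
\[R=\frac{\|b\|^2}{\min_\lambda w_\lambda}\ge n.\]
Throughout, $C$ and $c$ denote positive absolute constants.

\begin{theorem}\label{thm1}
Let $0<\delta\le1$ and $\ell=\log(3R/\delta)$. Suppose that $\Lambda\subset[-1,1]$ and that distinct points of $\Lambda$ are at distance at least $\delta$. Let $D\ge1$, and let $\sigma$ be a measure on $[-1,1]$ such that
\begin{equation}\label{eq: sigma}
\Big\|\sigma-\sum_{\lambda\in\Lambda}\delta_\lambda\Big\|_\Ko\le D,\qquad \sigma(I)\le(|I|/\delta)^{1/2}\ \text{ for every interval }I.
\end{equation}
Let $1\le k\le n$, $k<\sigma(\mathbb R)$, and suppose that $\Sigma_k$ is a union of at most $L$ intervals. Then
\begin{equation}\label{eq: main}
\|\nu_k-\sigma_k\|_\Ko\le CDL\,\ell^2.
\end{equation}
Moreover, for every $\lambda\in\Lambda$ and $k+5DL\le j\le n$,
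\begin{equation}\label{eq: found}
\operatorname{dist}(\lambda,\supp\nu_j)\le\exp\big(-\Phi_k(\lambda)+CDL\,\ell\big).
\end{equation}
\end{theorem}

The second condition in \eqref{eq: sigma} makes the potential of $\sigma$ continuous. It holds with $\delta$ of order $N^{-2}$ when $\sigma/N$ has a fixed density with at worst inverse square root singularities. If $R$ and $1/\delta$ are polynomial in $N$, and $D$, $L$ are bounded, the error in \eqref{eq: main} is $O(\log^2N)$. The Ritz value density then converges on intervals of length $N^{-1}\log^{2+\epsilon}N$. Proposition \ref{prop: sharp} shows that $\log^2N$ cannot be improved. Corollary \ref{cor: fekete} gives the error $C\ell^2$ with no reference to $\sigma$, $D$ or $L$.

In practice the starting vector is usually random. We call $b$ \emph{Gaussian} if it is a standard complex Gaussian vector, or if $A$ is real and $b$ is a standard real Gaussian vector. In both cases $R\le8N^3e^{3t}$ with probability at least $1-e^{-t}$ (see Section \ref{sec: concentration}), so that Theorem \ref{thm1} applies. The fluctuations of the Ritz values obey stronger bounds, the first of which needs no hypothesis on $A$.

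\begin{theorem}\label{thm2}
Let $A$ be any Hermitian matrix, and let $b$ be Gaussian. For all $1\le k\le n$, $\Im z>0$ and $t>0$,
\begin{equation}\label{eq: locallaw}
\mathbb P\left(\big|\operatorname{tr}(T_k-z)^{-1}-\mathbb E\operatorname{tr}(T_k-z)^{-1}\big|>\frac t{\Im z}\right)\le Ce^{-ct^2}.
\end{equation}
Suppose in addition that $\Lambda\subset[-1,1]$, that $0<\delta\le1$, and that no closed interval of length $2\delta$ contains more than $m$ points of $\Lambda$. Then
\begin{equation}\label{eq: rigidity}
\mathbb P\left(\max_{k\le n}\|\nu_k-\mathbb E\nu_k\|_\Ko>C\Big(\log\frac{3n}\delta+m+t\Big)\right)\le e^{-t}.
\end{equation}
\end{theorem}

The scale $1/\Im z$ in \eqref{eq: locallaw} is the largest possible contribution of one Ritz value. It is attained for $A=\operatorname{diag}(-\eta,\eta)$, $k=1$ and $z=i\eta$. The form of the estimate is that of the optimal local law for $\beta$-ensembles \cite{bmp}. We do not know whether the logarithm in \eqref{eq: rigidity} is necessary, or whether \eqref{eq: main} can be improved when $b$ is Gaussian.

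Both theorems rest on the comparison estimates of Section \ref{sec: comparison}. Changing one weight $w_\lambda$ arbitrarily, or all of them by bounded factors, moves the trace of the resolvent by $O(1/\Im z)$. In Section \ref{sec: fixed} we use the second fact to compare the Ritz values with a subset of the spectrum obtained by rounding $\sigma_k$. In Section \ref{sec: concentration} we observe that the two kinds of perturbation match the two terms in Talagrand's concentration inequality for the exponential distribution. Section \ref{sec: extensions} contains the lower bound and some applications.

We now describe the closest earlier work. B. Beckermann \cite{beckermann} weakened the separation hypothesis in Rakhmanov's theorem, and related the zeros of discrete orthogonal polynomials to Fekete points at the macroscopic level. Much finer asymptotics are available when the nodes and weights come from analytic functions \cite{bkmm}, a condition which excludes random starting vectors. Beckermann and T. Helart \cite{helart} proved a single-matrix bound for the error of conjugate gradients, for a class of spectra in which $\Sigma_k$ is an interval. For random $b$, J. Garza-Vargas and A. Kulkarni \cite{garza} proved concentration of the Ritz values during the first $O(\log N)$ steps. T. Chen and T. Trogdon \cite{chen} treated regular spectral distributions with $k\ll N$. Two of the techniques below have well-known antecedents. The passage from bounds on potentials to discrepancy bounds with a squared logarithm goes back to H.-P. Blatt \cite{blatt}; see also \cite{totik}, \cite{andrievskii}. Rank inequalities were used to prove concentration of spectral measures in \cite{leeb}.

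\section{Jacobi matrices and comparison estimates}\label{sec: comparison}
We begin with some classical facts, which can be found in \cite[Chapter III]{szego}. Let $\mu$ be a finite positive measure whose support is compact and has at least $k$ points. There is a unique monic polynomial $P$ of degree $k$ orthogonal in $L^2(\mu)$ to all polynomials of lower degree. Its zeros $\theta_1,\ldots,\theta_k$ are simple and lie in the convex hull of $\supp\mu$. They are the nodes of the Gauss quadrature formula
\begin{equation}\label{eq: gauss}
\int p\,\mathrm d\mu=\sum_{j=1}^kW_j\,p(\theta_j),\qquad \deg p\le2k-1,
\end{equation}
whose weights $W_j$ are positive. We set $\nu_k[\mu]=\sum_j\delta_{\theta_j}$. If $\supp\mu$ has exactly $k$ points, these are the zeros of $P$. Otherwise, any two zeros are separated by a point of $\supp\mu$. In both cases,
\begin{equation}\label{eq: separation}
\nu_k[\mu](I)\le|I\cap\supp\mu|+1\quad\text{for every interval }I.
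\end{equation}

The spectral measure of $A$ at $b$ is $\mu_b=\sum_\lambda w_\lambda\delta_\lambda$. The map $p\mapsto p(A)b$ identifies the polynomials of degree less than $k$ in $L^2(\mu_b)$ with $\mathcal K_k$. By \eqref{eq: gauss}, the Lagrange polynomials of the nodes $\theta_j$ are sent to eigenvectors of $T_k$. Thus $\nu_k=\nu_k[\mu_b]$. Cauchy's interlacing theorem gives
\begin{equation}\label{eq: interlace}
\|\nu_j-\nu_k\|_\Ko\le|j-k|.
\end{equation}
We denote the Stieltjes transform of a measure $\nu$ by
\[G_\nu(z)=\int\frac{\nu(\mathrm dt)}{t-z},\]
so that $G_{\nu_k}(z)=\operatorname{tr}(T_k-z)^{-1}$.

\subsection{Two perturbations of the measure}
In the next two lemmas, $\mu$ and $\tilde\mu$ are measures as above, $\nu=\nu_k[\mu]$, $\tilde\nu=\nu_k[\tilde\mu]$, and $\Im z>0$.

\begin{lemma}\label{lem: rank}
If $\mu-\tilde\mu$ is supported on at most $r$ points, then
\[\|\nu-\tilde\nu\|_\Ko\le r,\qquad |G_\nu(z)-G_{\tilde\nu}(z)|\le\frac{\pi r}{\Im z}.\]
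\end{lemma}
\begin{proof}
Fix $x\in\mathbb R$. On polynomials of degree less than $k$, the Hermitian form
\[\int(t-x)|p(t)|^2\,\mu(\mathrm dt)=\sum_jW_j(\theta_j-x)|p(\theta_j)|^2\]
has exactly $\nu((-\infty,x))$ negative squares. It agrees with the corresponding form for $\tilde\mu$ on the polynomials that vanish on $\supp(\mu-\tilde\mu)$. These form a subspace of codimension at most $r$, so the numbers of negative squares differ by at most $r$. The second bound follows by integration by parts, since $\int|t-z|^{-2}\,\mathrm dt=\pi/\Im z$.
\end{proof}

\begin{lemma}\label{lem: norm}
Let $a\ge0$, and suppose that for every polynomial $p$ of degree less than $k$,
\[e^{-a}\int|p|^2\,\mathrm d\tilde\mu\le\int|p|^2\,\mathrm d\mu\le e^a\int|p|^2\,\mathrm d\tilde\mu.\]
Then
\[|G_\nu(z)-G_{\tilde\nu}(z)|\le\frac{2a+5}{\Im z}.\]
\end{lemma}
\begin{proof}
For $\Im\zeta>0$, consider the reciprocal of the Christoffel function,
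\[K(\zeta)=\max_{\deg p<k}\frac{|p(\zeta)|^2}{\int|p|^2\,\mathrm d\mu},\]
and define $\tilde K$ in the same way from $\tilde\mu$. The hypothesis gives $|\log(K/\tilde K)|\le a$. Lagrange interpolation at the $\theta_j$, together with \eqref{eq: gauss} and the equality case of the Cauchy--Schwarz inequality, shows that
\[K(\zeta)=\frac{|P(\zeta)|^2\,h(\zeta)}{\Im\zeta},\qquad h(\zeta)=\sum_{j=1}^k\frac1{W_jP'(\theta_j)^2}\cdot\frac{\Im\zeta}{|\zeta-\theta_j|^2}.\]
The function $h$ is positive and harmonic in the upper half-plane. The same formula holds for $\tilde K$, with a polynomial $\tilde P$ and a function $\tilde h$.

Let $\eta=\Im z$. On the disc $|\zeta-z|\le\eta/2$, Harnack's inequality bounds both $|\log(h(\zeta)/h(z))|$ and $|\log(\tilde h(\zeta)/\tilde h(z))|$ by $\log3$. Hence the harmonic function
\[H=\log|P/\tilde P|=\tfrac12\log(K/\tilde K)-\tfrac12\log(h/\tilde h)\]
is within $a/2+\log3$ of a constant on this disc. The interior gradient estimate for harmonic functions yields
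\[|G_\nu(z)-G_{\tilde\nu}(z)|=|\nabla H(z)|\le\frac4\eta\Big(\frac a2+\log3\Big)\le\frac{2a+5}\eta.\qedhere\]
\end{proof}

\subsection{The counting function}
To pass from Stieltjes transforms to counts, fix $0<\delta\le1$. For a measure $\nu$ of mass $k\ge1$ on $[-1,1]$, let
\[\mathcal N_\nu(x)=\int\Big(\frac12+\frac1\pi\arctan\frac{x-t}{\eta}\Big)\,\nu(\mathrm dt),\qquad\eta=\frac\delta k.\]
This is the distribution function of $\nu$ convolved with a Cauchy density. When $|x-t|\ge\delta$, the integrand is within $1/k$ of $\mathbf 1_{\{t\le x\}}$. Therefore
\begin{equation}\label{eq: smooth}
\nu((-\infty,x-\delta])-1\le\mathcal N_\nu(x)\le\nu((-\infty,x+\delta])+1.
\end{equation}

\begin{lemma}\label{lem: count}
Let $\nu$ and $\tilde\nu$ be measures of mass $k$ on $[-1,1]$, and let $B\ge1$. If $|G_\nu(z)-G_{\tilde\nu}(z)|\le B/\Im z$ throughout the upper half-plane, then for all $x$,
\[|\mathcal N_\nu(x)-\mathcal N_{\tilde\nu}(x)|\le B\log(3k/\delta).\]
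\end{lemma}
\begin{proof}
Differentiating with respect to $\eta$, we find
\[\mathcal N_\nu(x)-\mathcal N_{\tilde\nu}(x)=-\frac1\pi\int_{\delta/k}^\infty\Re\,(G_\nu-G_{\tilde\nu})(x+iy)\,\mathrm dy.\]
For $y\le k$ we use the hypothesis. For $y>k$ the integrand is at most $2k/y^2$ in modulus, because the measures have equal mass and live on $[-1,1]$. The total is at most $(B\log(k^2/\delta)+2)/\pi\le B\log(3k/\delta)$.
\end{proof}

\section{Convergence for a fixed starting vector}\label{sec: fixed}
In this section we prove Theorem \ref{thm1}. We assume throughout that $\Lambda\subset[-1,1]$ is $\delta$-separated, and we normalize $\|b\|=1$. Then $w_\lambda\ge1/R$ for all $\lambda$. Note that $\ell\ge1$.

For $F\subset\Lambda$, write
\[\nu_F=\sum_{\lambda\in F}\delta_\lambda,\qquad P_F(x)=\prod_{\lambda\in F}(x-\lambda),\qquad q_\lambda(x)=\frac{P_F(x)}{(x-\lambda)P_F'(\lambda)}\quad(\lambda\in F).\]
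Given $M\ge0$, we say that $F$ is \emph{$M$-balanced} if
\[|P_F(\lambda')|\le e^M|P_F'(\lambda)|\qquad\text{for all }\lambda\in F,\ \lambda'\in\Lambda\setminus F.\]
The theorem will follow from two propositions. The first says that every balanced set predicts the Ritz values.

\begin{proposition}\label{prop: balanced}
If $F$ is $M$-balanced and $|F|=k\ge1$, then
\[\|\nu_k-\nu_F\|_\Ko\le C(M+\ell)\,\ell.\]
\end{proposition}

The second constructs a balanced set from the constrained equilibrium measure.

\begin{proposition}\label{prop: rounding}
Under the hypotheses of Theorem \ref{thm1}, there is a set $F$ with $\Lambda\setminus\Sigma_k\subset F\subset\Lambda$ such that
\begin{equation}\label{eq: rounding}
\|\nu_F-\sigma_k\|_\Ko\le5DL,
\end{equation}
and such that, with $E=18DL\,\ell$,
\begin{align}
\log|P_F(\lambda)|&\le c_k+E&&\text{for }\lambda\in\Lambda\setminus F,\label{eq: outside}\\
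\log|P_F'(\lambda)|&\ge c_k+\Phi_k(\lambda)-E&&\text{for }\lambda\in F.\label{eq: inside}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $F$ be given by Proposition \ref{prop: rounding}, and let $k'=|F|$. By \eqref{eq: rounding}, $|k'-k|\le5DL$. If $k'=0$, then $k\le5DL$ and \eqref{eq: main} is trivial. Otherwise $F$ is $2E$-balanced, because $\Phi_k\ge0$. Combining \eqref{eq: interlace}, Proposition \ref{prop: balanced} and \eqref{eq: rounding}, we obtain
\[\|\nu_k-\sigma_k\|_\Ko\le\|\nu_k-\nu_{k'}\|_\Ko+\|\nu_{k'}-\nu_F\|_\Ko+\|\nu_F-\sigma_k\|_\Ko\le CDL\,\ell^2.\]

The bound \eqref{eq: found} is trivial if $\Phi_k(\lambda)=0$, since the distance is at most $2$. If $\Phi_k(\lambda)>0$, then $\lambda\notin\Sigma_k$ by \eqref{eq: EL}, so $\lambda\in F$. Since $k'\le j$, the vector $y=q_\lambda(A)b$ belongs to $\mathcal K_j$. We have $\|y\|^2\ge w_\lambda\ge1/R$. By \eqref{eq: outside} and \eqref{eq: inside},
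\[\|(A-\lambda)y\|=\frac{\|P_F(A)b\|}{|P_F'(\lambda)|}\le e^{2E-\Phi_k(\lambda)}.\]
The vector $(T_j-\lambda)y$ is the orthogonal projection of $(A-\lambda)y$ on $\mathcal K_j$. Hence $T_j$ has an eigenvalue within $R^{1/2}e^{2E-\Phi_k(\lambda)}$ of $\lambda$.
\end{proof}

We turn to the two propositions.

\begin{proof}[Proof of Proposition \ref{prop: balanced}]
Since $F$ is balanced and $\Lambda$ is $\delta$-separated, $|q_\lambda|\le e^M/\delta$ on $\Lambda$ for each $\lambda\in F$. A polynomial $p$ of degree less than $k$ equals $\sum_{\lambda\in F}p(\lambda)q_\lambda$. It follows that
\[\frac1R\sum_{\lambda\in F}|p(\lambda)|^2\le\int|p|^2\,\mathrm d\mu_b\le\max_\Lambda|p|^2\le\frac{ke^{2M}}{\delta^2}\sum_{\lambda\in F}|p(\lambda)|^2.\]
As $k\le R$, Lemma \ref{lem: norm} applies to $\mu=\mu_b$ and $\tilde\mu=\nu_F$, with $a=2(M+\ell)$. The support of $\nu_F$ has exactly $k$ points, so $\nu_k[\nu_F]=\nu_F$. Lemma \ref{lem: count} now gives
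\[|\mathcal N_{\nu_k}(x)-\mathcal N_{\nu_F}(x)|\le(4M+4\ell+5)\,\ell.\]
An interval of length $2\delta$ contains at most three points of $\Lambda$, and hence at most four Ritz values by \eqref{eq: separation}. By \eqref{eq: smooth}, each of the two smoothed functions is within $5$ of the corresponding distribution function.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: rounding}]
We build $F$ by scanning $\Lambda$ from left to right. Let
\[d(x)=\nu_F((-\infty,x])-\sigma_k((-\infty,x]).\]
The measure $\sigma_k$ has no atoms, and the left limit $d(\lambda-)$ depends only on earlier choices. We omit $\lambda$ from $F$ if $\lambda\in\Sigma_k$ and $d(\lambda-)\ge0$. In all other cases we include it. Recall from \eqref{eq: sigma} that $\big||\Lambda\cap I|-\sigma(I)\big|\le2D$ for every interval $I$.

To bound $d(x)$ from below, let $y$ be the last omitted point in $(-\infty,x]$, or $y=-\infty$ if there is none. Then $d(y)\ge0$, and all points of $\Lambda\cap(y,x]$ belong to $F$. Since $\sigma_k\le\sigma$,
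\[d(x)\ge|\Lambda\cap(y,x]|-\sigma((y,x])\ge-2D.\]
For the upper bound, note that $\mathbb R\setminus\Sigma_k$ has at most $L+1$ components. On each of them $\sigma_k=\sigma$ and no point is omitted, so $d$ increases by at most $2D$ over any subinterval. On a component $[\alpha,\alpha']$ of $\Sigma_k$, every jump of $d$ ends at a value less than $1$, and $d$ is nonincreasing between jumps. Thus $d\le\max\{1,d(\alpha-)\}$ there. Altogether $d\le1+2D(L+1)\le5DL$, which proves \eqref{eq: rounding}.

Now fix $\lambda\in\Lambda$, and let $g(t)=\log\max\{|t-\lambda|,\delta\}$. On $[-1,1]$ this function is bounded in modulus by $\log(2/\delta)\le\ell$, and its total variation is at most $2\ell$. Integration by parts and \eqref{eq: rounding} give
\[\Big|\int g\,\mathrm d\nu_F-\int g\,\mathrm d\sigma_k\Big|\le15DL\,\ell.\]
By the second condition in \eqref{eq: sigma},
\[0\le\int g\,\mathrm d\sigma_k-\big(c_k+\Phi_k(\lambda)\big)=\int_0^\delta\sigma_k((\lambda-r,\lambda+r))\,\frac{\mathrm dr}r\le\int_0^\delta\Big(\frac{2r}\delta\Big)^{1/2}\frac{\mathrm dr}r<3.\]
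Hence $\int g\,\mathrm d\nu_F$ is within $E$ of $c_k+\Phi_k(\lambda)$. If $\lambda\notin F$, this integral equals $\log|P_F(\lambda)|$, and $\Phi_k(\lambda)=0$ because $\lambda\in\Sigma_k$. This gives \eqref{eq: outside}. If $\lambda\in F$, the integral equals $\log|P_F'(\lambda)|+\log\delta$, and \eqref{eq: inside} follows since $\delta\le1$.
\end{proof}

A \emph{Fekete set} of size $k$ is a $k$-point subset of $\Lambda$ that maximizes the product of the mutual distances. Such sets provide a prediction which involves only the spectrum.

\begin{corollary}\label{cor: fekete}
Let $\Lambda\subset[-1,1]$ be $\delta$-separated, and let $F$ be a Fekete set of size $k$. Then $\|\nu_k-\nu_F\|_\Ko\le C\ell^2$.
\end{corollary}
\begin{proof}
Replacing $\lambda\in F$ by $\lambda'\notin F$ multiplies the product of distances by $|q_\lambda(\lambda')|$, which is therefore at most $1$. Since $|\lambda-\lambda'|\le2$, the set $F$ is $(\log2)$-balanced.
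\end{proof}

\section{Concentration argument}\label{sec: concentration}
In this section $b$ is Gaussian, and we prove Theorem \ref{thm2}. Let $u_1,\ldots,u_N$ be an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_1,\ldots,\lambda_N$. We take it to be real when $b$ is real. Then
\[\mu_b=\sum_{i=1}^Ne^{\xi_i}\delta_{\lambda_i},\qquad \xi_i=\log|\langle u_i,b\rangle|^2.\]
The $\xi_i$ are independent, with common density $\rho(x)$ proportional to $\exp(\beta(x-e^x)/2)$. Here $\beta=1$ in the real case and $\beta=2$ in the complex case. In particular $\mathbb P(e^{\xi_i}<s^2)\le s$ and $\mathbb E\|b\|^2=N$. A union bound and Markov's inequality show that, with probability at least $1-e^{-t}$,
\[\min_ie^{\xi_i}\ge(2Ne^t)^{-2},\qquad\|b\|^2\le2Ne^t.\]
This is the bound on $R$ quoted in the introduction.

We need the following inequality of M. Talagrand \cite{talagrand}, with the constants obtained by B. Maurey \cite{maurey}. The unit ball of $\ell^p$ in $\mathbb R^N$ is denoted by $B_p$.

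\begin{lemma}[Talagrand]\label{lem: talagrand}
Let $\gamma$ be the product measure on $\mathbb R^N$ whose marginals have density $\frac12e^{-|s|}$. For every Borel set $\mathcal A$ with $\gamma(\mathcal A)>0$ and every $v>0$,
\[\gamma\big(\mathcal A+6\sqrt v\,B_2+9v\,B_1\big)\ge1-\frac{e^{-v}}{\gamma(\mathcal A)}.\]
\end{lemma}

We use it in the following form.

\begin{proposition}\label{prop: concentration}
Let $f:\mathbb R^N\to\mathbb R$ be bounded and continuous, and let $\alpha,\kappa\ge0$. Suppose that, for all $a,r\ge0$,
\begin{equation}\label{eq: twoscale}
|f(\xi)-f(\xi')|\le\alpha(1+a)+\kappa r
\end{equation}
whenever $|\xi_i-\xi_i'|\le a$ for all but at most $r$ indices $i$. Then for each $v\ge1$, with probability at least $1-4e^{-v}$,
\[|f(\xi)-\mathbb Ef(\xi)|\le C\min\big\{(\alpha+\kappa)\sqrt v,\ \alpha+\kappa v\big\}.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
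Suppose that $|\xi_i-\xi_i'|\le a$ outside a set of at most $r$ indices. We pass from $\xi$ to $\xi'$ in two steps. First we change the coordinates outside this set. This multiplies each weight by a factor between $e^{-a}$ and $e^a$, so Lemma \ref{lem: norm} applies. Then we change the remaining coordinates, and Lemma \ref{lem: rank} applies.

It follows that the real and imaginary parts of $\Im z\cdot G_{\nu_k}(z)$ satisfy \eqref{eq: twoscale} with $\alpha=5$ and $\kappa=\pi$. The first bound in Proposition \ref{prop: concentration} gives \eqref{eq: locallaw}.

For \eqref{eq: rigidity}, fix $k$ and $x$, and take $f=\mathcal N_{\nu_k}(x)$. Write $\ell_0=\log(3n/\delta)$. In the first step above, $f$ changes by at most $(2a+5)\ell_0$, by Lemma \ref{lem: count}. In the second it changes by at most $r$, since convolution with a probability density does not increase the supremum norm. Thus \eqref{eq: twoscale} holds with $\alpha=5\ell_0$ and $\kappa=1$. By \eqref{eq: separation} and \eqref{eq: smooth}, $f$ is within $m+2$ of $\nu_k((-\infty,x])$. The second bound in Proposition \ref{prop: concentration} therefore shows that
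\[\big|\nu_k((-\infty,x])-\mathbb E\nu_k((-\infty,x])\big|\le C(\ell_0+m+v)\]
with probability at least $1-4e^{-v}$. We take $v=t+\log(20n/\delta)$, and apply a union bound over $k\le n$ and over the at most $5/\delta$ points $x\in\delta\mathbb Z\cap[-2,2]$. Between two consecutive grid points, both distribution functions increase by at most $m+1$. This proves \eqref{eq: rigidity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: concentration}]
Let $U$ be the distribution function of $\rho$. Let $\Psi$ be the increasing map that transports the density $\frac12e^{-|s|}$ to $\rho$. Then
\[\Psi'=\frac{\min\{U,1-U\}}\rho\circ\Psi.\]
Since $\rho$ is log-concave, $U/\rho$ is nondecreasing and $(1-U)/\rho$ is nonincreasing. The quotient above is therefore largest at the median, and $\Psi$ is Lipschitz with an absolute constant $C_0$. We may write $\xi_i=\Psi(s_i)$, where $s$ has law $\gamma$.

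Let $f_0$ be a median of $f(\xi)$, and let $\mathcal A$ be the set of $s$ for which $f(\xi)\le f_0$. By Lemma \ref{lem: talagrand}, with probability at least $1-2e^{-v}$ we have
\[s=s'+x+y,\qquad s'\in\mathcal A,\quad\|x\|_2\le6\sqrt v,\quad\|y\|_1\le9v.\]
Set $\xi_i'=\Psi(s_i')$. There are two ways to apply \eqref{eq: twoscale}. Every $|x_i|$ is at most $6\sqrt v$, and at most $9\sqrt v$ of the $|y_i|$ exceed $\sqrt v$. So we may take
\[a=7C_0\sqrt v,\qquad r=9\sqrt v.\]
Also, at most $36v$ of the $|x_i|$ and at most $9v$ of the $|y_i|$ exceed $1$. So we may take
\[a=2C_0,\qquad r=45v.\]
These two choices give $f(\xi)-f_0\le C\min\{(\alpha+\kappa)\sqrt v,\alpha+\kappa v\}$. The same argument applies to $-f$. Integrating the tails, we find $|\mathbb Ef-f_0|\le C(\alpha+\kappa)$. As $v\ge1$, the median can be replaced by the mean.
\end{proof}

\section{Sharpness and some extensions}\label{sec: extensions}
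We first show that the squared logarithm in Theorem \ref{thm1} and Corollary \ref{cor: fekete} is necessary. Let $A$ have the eigenvalues
\[\lambda_j=\cos\omega_j,\qquad\omega_j=\frac{(2j-1)\pi}{2N},\qquad1\le j\le N,\]
and let $k=\lfloor N/2\rfloor$. Take $\sigma$ to be $N$ times the arcsine law, so that $\sigma_k=(k/N)\sigma$. The hypotheses of Theorem \ref{thm1} hold with $\delta=N^{-2}$ and $D=L=1$. If all the weights are equal, the Ritz values are the zeros of the $k$th Chebyshev polynomial, and $\|\nu_k-\sigma_k\|_\Ko\le1$.

\begin{proposition}\label{prop: sharp}
For this matrix and all large $N$, there is a starting vector with $R\le4N^9$ such that $\|\nu_k-\sigma_k\|_\Ko\ge c\log^2N$.
\end{proposition}

Consequently, no prediction based on the spectrum alone has error $o(\log^2N)$ for all starting vectors with $R\le4N^9$.

\begin{proof}
Consider the real polynomial
\[\psi(\zeta)=\log N\sum_{j\text{ odd},\ j\le\sqrt N}(-1)^{(j-1)/2}\,\frac{\zeta^j}j.\]
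The partial sums of $\sum_j\sin(j\omega)/j$ are bounded by $2$ in modulus, and hence so are the partial sums over odd $j$. Shifting $\omega$ by $\pi/2$ and using the maximum principle, we see that $|\Re\psi|\le2\log N$ on the closed unit disc. For large $N$ we also have $|\psi|\le2\log^2N$ on the disc, and
\[\Im\psi(i)\ge\tfrac15\log^2N.\]
Define
\[h_\pm=\sum_{0\le s\le20\log^2N}\frac{(\pm\psi)^s}{s!}.\]
These are real polynomials of degree $O(\sqrt N\log^2N)$ with $h_\pm(0)=1$. The omitted terms of the exponential series are at most $2^{-s}$ in modulus. Hence, on the closed unit disc,
\begin{equation}\label{eq: truncation}
|h_\pm e^{\mp\psi}-1|\le1/N.
\end{equation}

Choose $b$ with weights $w_{\lambda_j}=(\pi/N)|h_-(e^{i\omega_j})|^2$. By \eqref{eq: truncation}, $R\le4N^9$. Let $\mu$ and $\tilde\mu$ be the images, under $\omega\mapsto\cos\omega$, of the measures
\[|h_-(e^{i\omega})|^2\,\mathrm d\omega\qquad\text{and}\qquad|h_+(e^{i\omega})|^{-2}\,\mathrm d\omega\]
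on $[0,\pi]$. The function $|h_-(e^{i\omega})|^2$ is a polynomial in $\cos\omega$ of degree $o(N)$, and Gauss--Chebyshev quadrature is exact up to degree $2N-1$. Thus $\mu_b$ and $\mu$ have the same moments up to order $2k-1$, and $\nu_k=\nu_k[\mu]$. By \eqref{eq: truncation}, Lemma \ref{lem: norm} applies to $\mu$ and $\tilde\mu$ with $a=1$. Lemma \ref{lem: count} and \eqref{eq: smooth}, used at $x=\delta$, give
\begin{equation}\label{eq: transfer}
\nu_k((-\infty,2\delta])\ge\nu_k[\tilde\mu]((-\infty,0])-C\log N.
\end{equation}

The polynomial $h_+$ has no zeros in the closed unit disc, and its degree is less than $2k$. By the Bernstein--Szeg\H{o} formula \cite[Theorem 2.6]{szego}, the $k$th orthogonal polynomial of $\tilde\mu$, evaluated at $\cos\omega$, is a constant multiple of
\[\Re\Big(e^{ik\omega}\,\overline{h_+(e^{i\omega})}\Big)=|h_+(e^{i\omega})|\cos\big(k\omega-\phi(\omega)\big).\]
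Here $\phi$ is a continuous argument of $h_+(e^{i\omega})$. By \eqref{eq: truncation} we may take $\phi(\omega)=\Im\psi(e^{i\omega})+O(1/N)$, and then $\phi(\pi)=0$. As $\omega$ runs from $\pi/2$ to $\pi$, the phase $k\omega-\phi(\omega)$ increases by $k\pi/2+\phi(\pi/2)$. The intermediate value theorem shows that
\[\nu_k[\tilde\mu]((-\infty,0])\ge\frac k2+\frac{\log^2N}{5\pi}-2.\]
Since $\sigma_k((-\infty,2\delta])\le k/2+1$, the claim follows from \eqref{eq: transfer}.
\end{proof}

Theorem \ref{thm1} can be combined with any eigenvalue rigidity estimate. As an example, let $W$ be a real symmetric Wigner matrix with i.i.d. subgaussian entries, normalized so that its limiting spectrum is $[-2,2]$. Let $b$ be an independent Gaussian vector, and fix $\epsilon>0$. With probability tending to one, $\|W\|\le3$ and the eigenvalue counting function is within $N^\epsilon$ of $N$ times the semicircle distribution function \cite{eyy}. The eigenvalues are also simple and polynomially separated \cite{ntv}. We may therefore apply the theorem to $W/3$. We state the outcome in the original scale.

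Let $t=k/N$ stay in a compact subset of $(0,1)$, and put $r=2\sqrt{1-t}$. One checks from \eqref{eq: EL} that $\Sigma_k=[-r,r]$, and that
\[\sigma_k(\mathrm dx)=\frac N{2\pi}\Big(\sqrt{(4-x^2)_+}-\sqrt{(r^2-x^2)_+}\Big)\,\mathrm dx.\]
Moreover
\[\Phi_k(x)=\frac N2\int_r^{|x|}\sqrt{s^2-r^2}\,\mathrm ds\qquad\text{for }r\le|x|\le2,\]
and $\Phi_k$ increases with $|x|$ beyond $2$. By \eqref{eq: main}, the Ritz values follow $\sigma_k$ up to an error $O(N^\epsilon\log^2N)$ in every interval. By \eqref{eq: found}, after $k+5N^\epsilon$ steps, every eigenvalue with $|\lambda|\ge r+N^{-2/3+\epsilon}$ has been found with an error smaller than any power of $N$.

Finally, the proof of Theorem \ref{thm2} is unaffected if deterministic constants are added to the $\xi_i$. The theorem therefore holds, with the same constants, for the starting vector $f(A)b$, where $f$ is any fixed function with no zeros on $\Lambda$. Polynomial $f$ corresponds to a filtered start. The choice $f=1/q$, for a polynomial $q$, gives the Ritz values of the rational Krylov method with poles at the zeros of $q$. The macroscopic distribution of these was determined in \cite{rational}.

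\end{document}
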